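\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\psl}{p\hspace{-0.45em}/}

\begin{document}

\title{Nonperturbative Limits on Quantum Stabilization in a Slice of $\mbox{AdS}_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the vacuum energy of two branes enclosing a slice of AdS when the bulk fields are free but the brane theories, and their couplings to the bulk, are arbitrary and unitary. If the Planck brane action is quadratic, the exact radion potential lies between two explicit integrals of one-loop form. This fixes the optimal range of the coefficient of $a^4/\ln a$, where $a$ is the warp factor, and of the TeV brane tension needed for a large hierarchy. If both branes carry interactions, $N$ bulk polarizations can change the effective tension by less than $10Nk^4$ over the whole range $a\le 1/5$. Thus, in the absence of a bulk scalar background, no brane dynamics removes the need to adjust the tension to a relative accuracy of order $N(k/M)^3$.
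\end{abstract}

\maketitle

In the Randall-Sundrum model~\cite{RS} the ratio of the weak scale to the Planck scale is a gravitational redshift. In conformal coordinates the metric is
\begin{equation}
\label{eq:metric}
ds^2={1\over (kz)^2}\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),\qquad z_0\le z\le z_1,
\end{equation}
with the Planck brane at $z_0=1/k$ and the TeV brane at $z_1$. We write $a=z_0/z_1=e^{-L}$, so that the observed hierarchy corresponds to $L=k\pi r_c\simeq 37$. The separation is a modulus, the radion, with canonical field $\varphi=fa$. Here $f^2=24M^3/k$, and $M$ is the five-dimensional Planck mass~\cite{GW2}. Its potential can be written as
\begin{equation}
\label{eq:V}
V=V_h+k^4a^4\lambda(L).
\end{equation}
Without bulk matter, and classically, $k^4\lambda$ is a constant $V_v$, the departure of the TeV brane tension from $-24M^3k$. A stationary point requires $4\lambda=\lambda'$, where the prime denotes $d/dL$. A stabilization mechanism must therefore make $\lambda$ run to a value near zero, and the distance that $\lambda$ can run is the amount of detuning that the mechanism tolerates. The classical scalar profile of Goldberger and Wise~\cite{GW1} is the standard example.

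Whether vacuum fluctuations can do the same was examined at one loop in~\cite{GPT,GR}. Goldberger and Rothstein~\cite{GR} showed that free brane fields only shift the tension and that generic bulk fields change $\lambda$ by powers of $a$. They concluded that a classical mechanism is needed. Garriga and Pomarol~\cite{GP} then found that gauge fields and their superpartners give $\lambda$ a term proportional to $1/L$, and argued that it stabilizes the hierarchy naturally. Haba and Yamada~\cite{HY} came to the same view, whereas the erratum to~\cite{GR} points out that in this example $V_v$ must still be far smaller than $M^3k$. Brane masses and kinetic terms can change both the size and the sign of the force~\cite{GP,saharian,MS}. All of these calculations use a quadratic action. They leave open whether other brane dynamics, in particular a strongly coupled sector interacting with the bulk fields, could produce a much larger effect.

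In this paper we answer that question without expanding in any brane coupling. We assume the following.
\begin{enumerate}
\item[(i)] The bulk fields are scalars with $m^2\ge-4k^2$, Dirac fermions and $U(1)$ gauge fields. Between the branes they propagate freely in the metric of Eq.~(\ref{eq:metric}).
\item[(ii)] The brane theories couple covariantly and gauge invariantly to the induced metric and to the boundary values of the bulk fields. At each separation the whole system is a unitary quantum field theory with a stable, Poincar\'e invariant ground state.\footnote{For an effective brane theory this refers to its completion, and for a thick brane $z_1$ is the point at which free propagation ends.}
\item[(iii)] No bulk scalar has an expectation value. This is what distinguishes quantum from classical stabilization.
\end{enumerate}
The number of brane fields, their spins, and the strength of their interactions are unrestricted.

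For our first result the Planck brane carries only mass and kinetic terms for the individual bulk fields, and the TeV brane is arbitrary. We show that $V_v\equiv k^4\lambda(\infty)$ exists and that
\begin{equation}
\label{eq:main}
-(N_BC_0+N_FC_1)-o(1)\;\le\;16\pi^2L\left[\lambda(L)-{V_v\over k^4}\right]\;\le\;N_BC_1+N_FC_0+o(1).
\end{equation}
Here $N_B$ and $N_F$ count the bosonic and fermionic polarizations of the special fields identified in~\cite{GP}, and
\begin{equation}
C_j=\int_0^\infty dt\,t^3\,{K_j(t)\over I_j(t)},\qquad C_0\simeq1.005,\quad C_1\simeq 2.33,
\end{equation}
with numerical values taken from~\cite{GP}. The terms $o(1)$ vanish as $L\to\infty$ and do not depend on the TeV brane theory. Both limits are attained. For fields with the usual orbifold condition on the Planck brane we also obtain optimal bounds at every finite $L$. For our second result both branes are arbitrary, and we show that
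\begin{equation}
\label{eq:main2}
|\lambda(L_1)-\lambda(L_2)|<10N\qquad\mbox{for all }L_1,L_2\ge\ln5,
\end{equation}
where $N$ is the total number of bulk polarizations. In this case (ii) and (iii) must also hold when an auxiliary wall, described below, is placed in the bulk.

Several of the ideas we use have flat space precedents. The force between passive mirrors with linear response is bounded by that between ideal mirrors~\cite{LJR,HJ}. Particular nonlinear mirrors have been studied in~\cite{FO}. For conformal boundary conditions on a free scalar, unitarity places $\langle\Phi^2\rangle$ between its Dirichlet and Neumann values~\cite{BDLR}. Our main tool is the bound on a propagator that follows from the K\"all\'en-Lehmann representation~\cite{KL}, known in statistical mechanics as the infrared bound~\cite{FSS}. The two boundary conditions that it singles out are the Friedrichs and Krein extensions of a positive operator~\cite{krein}.

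\section{Exact Bounds on the Radion Potential}
\label{sec:one}

We will first express $\lambda'$ in terms of a single exact two-point function, and then bound that function. Let $p$ be the Euclidean four-momentum, and define $t=pz_1$ and $y=\ln(z/z_1)$. A dot denotes $\partial_y$. For a real scalar $\Phi=k^{3/2}z^2\chi$, the action is
\begin{equation}
\label{eq:action}
S={1\over2}\int{d^4p\over(2\pi)^4}\,Q_t[\chi]+S_{\rm TeV},
\end{equation}
\begin{equation}
\label{eq:Q}
Q_t[\chi]=\int_{-L}^0dy\left[|\dot\chi|^2+(\nu^2+t^2e^{2y})|\chi|^2\right]+(h+ra^2t^2)|\chi(-L)|^2,
\end{equation}
where $\nu=\sqrt{4+m^2/k^2}$. The constants $h$ and $r$ describe the mass and kinetic terms on the Planck brane; in the notation of~\cite{GR}, $h=\alpha-2$. We take $h\ge-\nu$ and $r\ge0$, so that the Planck brane by itself binds no tachyon or ghost. Everything localized at $z_1$ is included in $S_{\rm TeV}$, which may also mix different bulk fields.

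The other spins lead to the same form $Q_t$. For a gauge field, gauge invariance implies that the integral over brane fields depends only on the transverse part of $A_\mu$. The longitudinal part and $A_z$ form a decoupled free sector with no massive modes. Writing the transverse part as a constant times $z\chi$ gives Eq.~(\ref{eq:Q}) with $\nu=1$ and $h=-1$. For a fermion $\Psi=(kz)^2\psi$ of mass $ck$, the Lagrangian is
\begin{equation}
\bar\psi_+i\psl\,\psi_++\bar\psi_-i\psl\,\psi_-+\bar\psi_-{\cal D}\psi_++({\cal D}\bar\psi_+)\psi_-,\qquad{\cal D}=\partial_z+c/z.
\end{equation}
Here $\psi_+$ is the chirality that is even at the Planck brane, and $c$ can have either sign. The component $\psi_-$ is conjugate to $\bar\psi_+$ in $z$, so the boundary data are the values of $\psi_+$. Eliminating $\psi_-$ and setting $\psi_+=z^{1/2}\chi$ gives $Q_t$ times the matrix $i\psl/p^2$, with $h=-c-1/2$ and $\nu=|h|$.

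In each case we let $G$ denote the scalar function that multiplies the spin structure in the propagator of $\chi$. This structure is $1$, the transverse projector, or $-i\psl$. The sum over spins multiplies the scalar result for the energy by
\begin{equation}
\eta=1,\ 3,\ -4
\end{equation}
for a scalar, a gauge field and a Dirac fermion respectively, and $N=\sum|\eta|$.

The solution of $\ddot u=(\nu^2+t^2e^{2y})u$ that obeys the Planck brane boundary condition and has $u_t(-L)=1$ is
\begin{equation}
\label{eq:u}
u_t(y)=A\,I_\nu(te^y)+B\,K_\nu(te^y),
\end{equation}
\begin{equation}
A=bK_\nu(s)-sK_\nu'(s),\qquad B=sI'_\nu(s)-bI_\nu(s),
\end{equation}
where $s=at$ and $b=h+rs^2$. Since $h\ge-\nu$, it is positive on the whole interval, as is its limit $u_0$ at $t=0$. Define
\begin{equation}
\Sigma(t)={\dot u_t(0)\over u_t(0)},\qquad\kappa(t)=-{tK_\nu'(t)\over K_\nu(t)}.
\end{equation}
The Wronskian of $I_\nu$ and $K_\nu$ gives $u_t(0)K_\nu(t)(\Sigma+\kappa)=A$ and $\partial_L\Sigma=s(A\,\partial_sB-B\,\partial_sA)/u_t(0)^2$. By Bessel's equation the second relation becomes
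\begin{equation}
\label{eq:flow}
\partial_L\Sigma={W\over u_t(0)^2},\qquad W=\nu^2-b^2+(1-2r)s^2.
\end{equation}

We now integrate out the bulk field with its value $\chi_1$ on the TeV brane held fixed. This step is Gaussian, and gives
\begin{equation}
\label{eq:Z}
Z=Z_D\int{\cal D}\chi_1\,{\cal D}(\mbox{brane fields})\,\exp\left[-{1\over2}\int{d^4p\over(2\pi)^4}\,\Sigma\,|\chi_1|^2-S_{\rm TeV}\right].
\end{equation}
The factor $Z_D$ is the free partition function with a Dirichlet condition at $z_1$. Apart from shifts of the two tensions, it contributes to $\lambda$ the known one-loop term~\cite{GR,GP}
\begin{equation}
\label{eq:lamD}
\lambda_D={\eta\over16\pi^2}\int_0^\infty dt\,t^3\ln\left[1+{BK_\nu(t)\over AI_\nu(t)}\right]=-{\eta\over16\pi^2}\int_0^\infty dt\,t^3\ln\left[I_\nu(t)K_\nu(t)(\Sigma+\kappa)\right].
\end{equation}

The remaining integral in Eq.~(\ref{eq:Z}) cannot be done in general, but its derivative is simple. Rescaling $x$ and $z$ together is an isometry, so the vacuum energy density has the form ${\rm const}/z_0^4+\lambda(L)/z_1^4$. We may therefore change $L$ by moving the Planck brane while the TeV brane stays fixed.\footnote{This is the familiar statement that only the Planck brane breaks the dual conformal symmetry explicitly~\cite{holo}. Flow equations like Eq.~(\ref{eq:flow}) appear in~\cite{LMS}.} The action $S_{\rm TeV}$ does not change. Neither does its regulator, which must be built from the induced metric at $z_1$~\cite{GR}. Only $Z_D$ and $\Sigma$ are differentiated. Using ${1\over2}\int d^4p/(2\pi)^4=(16\pi^2z_1^4)^{-1}\int dt\,t^3$, we find
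\begin{equation}
\label{eq:exact}
\lambda'(L)=\sum_{\rm fields}{\eta\over16\pi^2}\int_0^\infty dt\,t^3\,{W\over u_t(0)^2}\left[P(t)-{1\over\Sigma+\kappa}\right],
\end{equation}
where $P$ is the exact propagator of $\chi_1$. By (iii), $P$ has no term proportional to $\delta^4(p)$. Propagators that connect different bulk fields do not appear. As a check, a quadratic brane action with kernel $\Pi(t)$ has $P=1/(\Sigma+\Pi)$, and Eq.~(\ref{eq:exact}) then integrates to the one-loop potential of~\cite{GR,GP}.

Next we show that, whatever the brane theory,
\begin{equation}
\label{eq:key}
0\le P(t)\le\Delta(t)^{-1},\qquad\Delta(t)\equiv\Sigma(t)-\Sigma(0).
\end{equation}
For later use we allow interactions at either one or both ends of the free interval. These ends are labelled by $i,j$, and Eq.~(\ref{eq:key}) is an inequality between matrices. Write $Q_t[\chi]=Q_0[\chi]+t^2(\chi,\chi)$. The inner product is taken with the measure $dm=e^{2y}dy$, plus a point mass for each localized kinetic term in the free region. Let $H$ be the operator defined by $Q_0$ with Dirichlet conditions at the interacting ends. It is strictly positive: with one such end because $u_0>0$, and with two because $\nu^2\ge0$.

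Let $U_i^t$ be the classical solution that equals $\delta_{ij}$ at end $j$, so that $\Sigma_{ij}(t)=Q_t[U_i^t,U_j^t]$. At fixed boundary values the bulk field is a classical solution plus a free Dirichlet fluctuation. Hence the exact bulk propagator is
\begin{equation}
\label{eq:G}
G(y,y')=(H+t^2)^{-1}(y,y')+\sum_{ij}U_i^t(y)P_{ij}U_j^t(y').
\end{equation}
The difference $U_i^0-U_i^t$ vanishes at the interacting ends, and the field equation gives
\begin{equation}
\label{eq:res}
U_i^0-U_i^t=t^2(H+t^2)^{-1}U_i^0=t^2H^{-1}U_i^t.
\end{equation}
Classical solutions are stationary at fixed boundary values, so $Q_t[U_i^0,U_j^t]=\Sigma_{ij}(t)$ and $Q_0[U_i^0,U_j^t]=\Sigma_{ij}(0)$. Subtracting, and using the last form of Eq.~(\ref{eq:res}),
\begin{equation}
\label{eq:Delta}
\Delta_{ij}=t^2(U_i^0,U_j^t)=t^2(U_i^t,U_j^t)+t^4(U_i^t,H^{-1}U_j^t).
\end{equation}
In particular $\Delta$ is positive definite for $t>0$.

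Now take a real function $\xi(y)$ that vanishes near the interacting ends, and consider the four-dimensional field $\int dm\,\xi\chi$. By (ii), its propagator has a K\"all\'en-Lehmann representation with a positive measure $\sigma_\xi$. The total weight of this measure is fixed by the equal-time commutator or anticommutator, which brane interactions cannot alter on the support of $\xi$. Thus
\begin{equation}
(\xi,G\xi)=\int_0^\infty{d\sigma_\xi(\mu^2)\over t^2+\mu^2},\qquad\int d\sigma_\xi=(\xi,\xi).
\end{equation}
For a fermion these statements concern the coefficient of $\psl$. For a gauge field they are applied to the gauge invariant operator $F_{\mu\nu}$, whose two-point function is determined by $G$. It follows that
\begin{equation}
\label{eq:IR}
0\le(\xi,G\xi)\le{(\xi,\xi)\over t^2}.
\end{equation}
The kernel in Eq.~(\ref{eq:G}) is continuous, so Eq.~(\ref{eq:IR}) extends to all square integrable $\xi$.

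Concentrating $\xi$ at the ends, where $G=P$, gives $P\ge0$. For the upper bound, choose $\xi$ to be a linear combination of the $U_i^0$. Eqs.~(\ref{eq:G})--(\ref{eq:Delta}) give
\begin{equation}
(U_i^0,GU_j^0)={(U_i^0,U_j^0)\over t^2}+{(\Delta P\Delta-\Delta)_{ij}\over t^4}.
\end{equation}
Eq.~(\ref{eq:IR}) then requires $\Delta P\Delta\le\Delta$, which proves Eq.~(\ref{eq:key}).\footnote{If $P$ is complex, only its real symmetric part enters here and below.} The lower limit is the Dirichlet condition. The upper limit is the free theory with $\Pi=-\Sigma(0)$, the boundary mass term that leaves an exact zero mode.

Eqs.~(\ref{eq:exact}) and (\ref{eq:key}) bound $\lambda'$ on both sides by integrals that contain no information about the TeV brane. One sets $P=0$ or $P=1/\Delta$ at each $t$, according to the sign of $\eta W$. Since $\Sigma(0)\ge-\nu$ and $\kappa>\nu$, the quantity $1/(\Sigma+\kappa)$ also lies between $0$ and $1/\Delta$. Each field therefore contributes to $|\lambda'|$ at most
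\begin{equation}
\label{eq:abs}
{|\eta|\over16\pi^2}\int_0^\infty dt\,{t^3|W|\over u_t(0)^2\Delta}=\begin{cases}{\cal O}(a^{2\nu}),&h>-\nu,\ \nu>0,\\{\cal O}(a^{2|\nu-1|}),&h=-\nu,\ \nu\ne1,\\{\cal O}(L^{-2}),&\nu=-h=1,\ \mbox{ or }\ \nu=0,\ h>0.\end{cases}
\end{equation}
These estimates are derived in the Appendix, where we also show that the large $L$ limits below may be taken under the integral sign. In all cases $\lambda'$ is integrable, so $V_v=k^4\lambda(\infty)$ exists.

The bounds are simplest when $r=0$ and $h=\pm\nu$. This includes gauge fields, and fermions of any mass, with the orbifold condition on the Planck brane. Then $W=s^2$ is positive and $\Sigma(0)=h$ is independent of $L$. The two extremes of $\lambda'$ are consequently reached at all separations by the same two free theories, with $\chi=0$ or $\dot\chi=h\chi$ on the TeV brane. Integrating from $L$ to infinity shows that these theories also bound $\lambda$. For one gauge field $A=sK_0(s)$ and $B=sI_0(s)$, and the result is
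\begin{align}
\label{eq:gauge}
{3\over16\pi^2}\int_0^\infty dt\,t^3\ln\left[1-{K_0(t)I_0(at)\over I_0(t)K_0(at)}\right]&\le\lambda(L)-{V_v\over k^4}\nonumber\\
&\le{3\over16\pi^2}\int_0^\infty dt\,t^3\ln\left[1+{K_1(t)I_0(at)\over I_1(t)K_0(at)}\right].
\end{align}
The theory with the largest $\lambda$ has the smallest $\lambda'$. At given $V_v$, the force $-dV/dL=k^4a^4(4\lambda-\lambda')$ therefore lies between its two free values as well. These statements hold for every $L>0$ and for any charged matter on the TeV brane.

We now turn to large $L$ with general $h$ and $r$. We call the fields in the last line of Eq.~(\ref{eq:abs}) marginal; $N_B$ and $N_F$ are the sums of $|\eta|$ over marginal bosons and fermions. For $\nu=-h=1$ we have $A\simeq sL$, $B\simeq s$ and $W\simeq s^2$, so that
\begin{equation}
{L^2W\over u_t(0)^2}\to{1\over I_1^2},\qquad{1\over\Sigma+\kappa}\to I_1K_1,\qquad{1\over\Delta}\to{I_1\over tI_0},
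\end{equation}
where the Bessel functions have argument $t$. For $\nu=0$ and $h>0$ we have $A\simeq hL$, $B\simeq-h$ and $W\simeq-h^2$, so that
\begin{equation}
{L^2W\over u_t(0)^2}\to-{1\over I_0^2},\qquad{1\over\Sigma+\kappa}\to I_0K_0,\qquad{1\over\Delta}\to{I_0\over tI_1}.
\end{equation}
Because $I_0K_1+I_1K_0=1/t$, in both cases the allowed range of $L^2$ times the integrand of Eq.~(\ref{eq:exact}) tends to $[-t^3K_1/I_1,\,t^3K_0/I_0]$. Summing over fields,
\begin{equation}
\label{eq:beta}
-(N_BC_1+N_FC_0)-o(1)\le16\pi^2L^2\lambda'(L)\le N_BC_0+N_FC_1+o(1).
\end{equation}
Integration from $L$ to infinity gives Eq.~(\ref{eq:main}). Each end is reached by a free theory in which every marginal field has one of its two extreme conditions on the TeV brane. These are $\chi=0$ or $\dot\chi=-\chi$ for $\nu=1$, and $\chi=0$ or $\dot\chi=0$ for $\nu=0$.

For the generic case $\nu>0$, $h>-\nu$, we have $A\simeq{1\over2}(\nu+h)\Gamma(\nu)(2/s)^\nu$ and $\Delta\to tI_{\nu+1}/I_\nu$. The same steps show that such a field contributes to $\lambda(L)-V_v/k^4$ the amount
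\begin{equation}
\label{eq:generic}
{\eta\over16\pi^2}\,{2\over\nu\Gamma(\nu)^2}\,{\nu-h\over\nu+h}\left({a\over2}\right)^{2\nu}X+o(a^{2\nu}),
\end{equation}
\begin{equation}
-\int_0^\infty dt\,t^{2\nu+3}{K_{\nu+1}\over I_{\nu+1}}\le X\le\int_0^\infty dt\,t^{2\nu+3}{K_\nu\over I_\nu}.
\end{equation}
The factor multiplying $X$ is the one found at one loop in~\cite{GR}. Brane interactions can move $X$ within this interval, and can make it depend on $L$, but they cannot lower the power of $a$.

At a stationary point, $\lambda=\lambda'/4={\cal O}(L^{-2})$. Eq.~(\ref{eq:main}) then shows that a vacuum at separation $L$ requires
\begin{equation}
\label{eq:window}
-(N_BC_1+N_FC_0)-o(1)\le16\pi^2L\,{V_v\over k^4}\le N_BC_0+N_FC_1+o(1).
\end{equation}
The free theories just described reach both ends, so this window is optimal. Relative to $24M^3k$, its width at leading order in $1/L$ is
\begin{equation}
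\label{eq:tuning}
{(N_B+N_F)(C_0+C_1)\over384\pi^2L}\left({k\over M}\right)^3.
\end{equation}
For one gauge field, $L=37$ and $M/k=10$, this is about $7\times10^{-8}$.

Finally, we bound the radion mass. Suppose that the bulk contains only $N_V$ gauge fields with $r=0$. For this step alone, assume also that integrating out the brane fields leaves a positive Euclidean weight for $\chi_1$. At a stationary point, $m_\varphi^2\equiv d^2V/d\varphi^2$ is given by $f^2m_\varphi^2=k^4a^2(\lambda''-4\lambda')$. The second derivative of $-\ln(Z/Z_D)$ is the mean of $\partial_L^2S$ minus the variance of $\partial_LS$, where $S$ is the action in Eq.~(\ref{eq:Z}). The variance is nonnegative, so
\begin{equation}
\label{eq:second}
\lambda''-4\lambda'\le\sum_{\rm fields}\left[\lambda_D''-4\lambda_D'+{3\over16\pi^2}\int_0^\infty dt\,t^3\left(\partial_L^2\Sigma-4\partial_L\Sigma\right)P\right].
\end{equation}
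Here $\partial_L\Sigma=[I_1(t)K_0(s)+K_1(t)I_0(s)]^{-2}$ is positive. It decreases with $L$, because the $L$ derivative of the bracket is $s[I_1(t)K_1(s)-K_1(t)I_1(s)]>0$. Since $P\ge0$, the integral in Eq.~(\ref{eq:second}) is not positive. Thus at any given separation the Dirichlet theory has the largest value of $f^2m_\varphi^2$:
\begin{equation}
\label{eq:mass}
f^2m_\varphi^2\le N_Vk^4a^2\left(\lambda_D''-4\lambda_D'\right)\simeq{3N_VC_1\over4\pi^2L^2}\,k^4a^2.
\end{equation}
The last expression is the large $L$ value for that theory computed in~\cite{GP}.

\section{Interactions on Both Branes}
\label{sec:two}

An interacting Planck brane can generate scales far below $k$, for instance through confinement, and Eq.~(\ref{eq:exact}) no longer applies. To obtain Eq.~(\ref{eq:main2}) we will instead separate the two branes by gradually inserting a wall between them, and bound the energy that this costs.

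Let $z_1\ge5z_0$, and let $E(z_1)$ be the exact vacuum energy density. We take the free interval to be the slab $z_1/5\le z\le z_1$, and regard everything outside it as interactions at its two ends. At the midpoint $z_m=3z_1/5$ we add, for every bulk field, a four-dimensional kinetic term
\begin{equation}
Q_t\to Q_t+\rho\,t^2|\chi(y_m)|^2,\qquad\rho\ge0.
\end{equation}
This term is local, covariant and gauge invariant, and it adds a point mass to $dm$. We assume that (ii) and (iii) continue to hold for $0\le\rho\le\infty$, and also when the TeV brane is replaced by a Dirichlet wall. If the bulk contains only gauge fields and fermions, (iii) is empty.

The derivative of the energy with respect to $\rho$ again involves only a two-point function,
\begin{equation}
\label{eq:drho}
z_1^4\,{\partial E\over\partial\rho}=\sum_{\rm fields}{\eta\over16\pi^2}\int_0^\infty dt\,t^5\,G(y_m,y_m).
\end{equation}
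By Eqs.~(\ref{eq:key}) and (\ref{eq:G}), $G(y_m,y_m)$ lies between its values in two free theories on the slab, one with Dirichlet ends and one with the boundary term $-\Sigma_{ij}(0)$. A kinetic term does not affect $\Sigma_{ij}(0)$, so these boundary conditions are the same for all $\rho$. If $G_D$ and $G_Z$ denote the two free values at $\rho=0$, then
\begin{equation}
{G_D\over1+\rho t^2G_D}\le G(y_m,y_m)\le{G_Z\over1+\rho t^2G_Z}.
\end{equation}
Let $E_{\rm slab}$ be the energy of the free slab with Dirichlet ends and the same wall. Subtracting it removes the ultraviolet divergence of Eq.~(\ref{eq:drho}). Integrating over $\rho$, we obtain
\begin{equation}
\label{eq:cost}
z_1^4\Big[E-E_{\rm slab}\Big]_{\rho=0}^{\rho=\infty}=\sum_{\rm fields}\eta\,\vartheta,\qquad0\le\vartheta\le{1\over16\pi^2}\int_0^\infty dt\,t^3\ln{G_Z\over G_D}.
\end{equation}
The last integral depends only on $\nu$. We show in the Appendix that for every $\nu\ge0$
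\begin{equation}
\label{eq:Omega}
{1\over16\pi^2}\int_0^\infty dt\,t^3\ln{G_Z\over G_D}\le\Omega\equiv{15\,\zeta(3)\over16\pi^2}\left({5\over2}\right)^4<4.47.
\end{equation}

As $\rho\to\infty$ the wall imposes $\chi=0$ on both of its sides. It also carries a decoupled four-dimensional free field, which cancels in $E-E_{\rm slab}$. The system then consists of two independent parts. One contains the Planck brane and ends on a Dirichlet wall at $z_m$; we call its energy $E_W(z_m)$. The other contains the TeV brane, and by the scaling isometry its energy is a constant times $z_1^{-4}$. The same is true of $E_{\rm slab}$. Eq.~(\ref{eq:cost}) therefore says that
\begin{equation}
\label{eq:step}
E(z_1)=E_W(3z_1/5)+{\theta(z_1)\over z_1^4},
\end{equation}
where $\theta(z_1)$ stays in a fixed interval of length $N\Omega$.

A Dirichlet wall is itself an allowed TeV brane. Hence $E_W(z)=E_W(3z/5)+\theta_W(z)/z^4$, with $\theta_W$ also confined to an interval of length $N\Omega$. Iterating this relation shows that $E_W$ converges along the sequence $z=(5/3)^nz_1$. The limit does not depend on $z_1$, because the same argument with a thinner slab gives $E_W(z)-E_W(xz)={\cal O}(z^{-4})$ for each fixed $3/5<x<1$. This limit is the constant $V_h$ of Eq.~(\ref{eq:V}), and we find
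\begin{equation}
\lambda(L)=\theta(z_1)-\sum_{n=0}^\infty\left({3\over5}\right)^{4n}\theta_W\!\left((5/3)^nz_1\right).
\end{equation}
Thus for $L\ge\ln5$, $\lambda$ remains in an interval of length
\begin{equation}
\ell=\left(1+{625\over544}\right)N\Omega<10N,
\end{equation}
which proves Eq.~(\ref{eq:main2}).

To translate this into a tuning, write the interval as $[\lambda_0,\lambda_0+\ell]$. A change in the TeV brane tension shifts $k^4\lambda_0$ by the same amount. Suppose that $V$ has a minimum at $L_*\ge\ln5+\delta$ which is its lowest value for $|L-L_*|\le\delta$. Comparing with $L_*\pm\delta$ gives $\lambda_0\le e^{\mp4\delta}(\lambda_0+\ell)$, that is,
\begin{equation}
-{\ell\over1-e^{-4\delta}}\le\lambda_0\le{\ell\over e^{4\delta}-1}.
\end{equation}
The tensions that admit such a minimum, at any location, lie in a single window of width less than $10Nk^4\coth2\delta$. For $\delta=1$ this is less than $0.44\,N(k/M)^3$ times $24M^3k$.

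\section{Conclusion}

We have shown that, when the bulk is free, unitarity limits the quantum radion potential independently of the dynamics on the branes. For a quadratic Planck brane action, the power suppression found at one loop in~\cite{GR} holds nonperturbatively, and the fields identified in~\cite{GP} are the only exceptions to it. The constants $C_0$ and $C_1$, which arose there from two particular boundary conditions, are the extreme values over all TeV brane theories. The Neumann potential in the erratum to~\cite{GR} and the mixed potential of~\cite{GP,HY} are the two sides of Eq.~(\ref{eq:gauge}). Among theories with a positive Euclidean weight, the mixed condition also gives the stiffest radion potential.

These results clarify the disagreement over naturalness. The vacua of~\cite{GP,HY} need no exponentially small parameter when $V_v$ is measured in units of $k^4/16\pi^2$. However, Eq.~(\ref{eq:window}) shows that no TeV brane sector can widen the allowed range of $V_v$ beyond that of the free theories. Interactions on the Planck brane cannot make the range parametrically larger than $Nk^4$. The factor $N(k/M)^3$ is small whenever gravity is weakly coupled at the curvature scale. Quantum stabilization of this kind therefore requires either a tuning or a separate reason, such as a symmetry, for the tension to be close to its critical value.

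A mechanism that tolerates a generic tension must give up one of our assumptions. A scalar expectation value adds to $P$ a term proportional to $\delta^4(p)$, which Eq.~(\ref{eq:key}) does not restrict; this is a classical force of the type used in~\cite{GW1}. Bulk interactions, such as the confining bulk gauge theory of~\cite{FNY}, lie outside our argument. So do fluctuations of the metric, whose one-loop effect is known to be power suppressed~\cite{GPT,GR}. We do not claim that the constant in Eq.~(\ref{eq:main2}) is optimal.

\appendix
\section{Estimates of the Momentum Integrals}

We first derive Eq.~(\ref{eq:abs}), for fixed $\nu,h,r$ and $L\ge2$. The zero momentum solution is
\begin{equation}
u_0(y)=\cosh\nu(y+L)+{h\over\nu}\sinh\nu(y+L),
\end{equation}
which becomes $1+h(y+L)$ at $\nu=0$. The ratio $w=u_t/u_0$ obeys $\partial_y(u_0^2\dot w)=t^2e^{2y}u_0^2w$, with $w=1$ and $\dot w=ra^2t^2$ at $y=-L$. Set $v=u_0^2\dot w/u_0(0)^2$. Since $\Delta=\dot w(0)/w(0)$, we have $u_t(0)^2\Delta=u_0(0)^2w(0)v(0)$. Both $w$ and $v$ increase with $y$, and
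\begin{equation}
w(-1)\ge1,\qquad v(-1)\ge nt^2,\qquad n\equiv{1\over u_0(0)^2}\int_{-L}^{-1}dy\,e^{2y}u_0^2.
\end{equation}

For $-1\le y\le0$ we have $-\nu\le\dot u_0/u_0\le\nu\coth\nu(y+L)\le\nu+1$. On this interval, therefore, $\dot w\ge\gamma v$ and $\dot v\ge\gamma t^2w$, with $\gamma=e^{-2\nu-4}$. Comparison with the corresponding equalities gives
\begin{equation}
w(0)\ge\cosh\gamma t+nt\sinh\gamma t,\qquad v(0)\ge t\sinh\gamma t+nt^2\cosh\gamma t,
\end{equation}
and hence
\begin{equation}
\label{eq:dom}
{t^3|W|\over u_t(0)^2\Delta}\le{2t^2|W|\over u_0(0)^2\,(1+n^2t^2)\sinh2\gamma t}.
\end{equation}

If $h>-\nu$, we drop $n$ and use $|W|\le{\rm const}\,(1+t^4)$. The factor $u_0(0)^{-2}$ is of order $a^{2\nu}$ for $\nu>0$, and of order $L^{-2}$ for $\nu=0$.

If $h=-\nu$, then $u_0(0)=a^\nu$ and $|W|\le{\rm const}\,a^2t^2(1+t^2)$. The right side of Eq.~(\ref{eq:dom}) is at most a constant times
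\begin{equation}
{a^{2-2\nu}\over n^2}\,{t^2(1+t^2)\over\sinh2\gamma t},\qquad n=\int_{-L}^{-1}dy\,e^{2(1-\nu)y}.
\end{equation}
The prefactor is of order $a^{2|\nu-1|}$ for $\nu\ne1$, and of order $L^{-2}$ for $\nu=1$.

In every case the integrand is bounded by the rate quoted in Eq.~(\ref{eq:abs}) times an integrable function of $t$ that does not depend on $L$. This proves Eq.~(\ref{eq:abs}), and dominated convergence justifies the limits in Eqs.~(\ref{eq:beta}) and (\ref{eq:generic}).

We now derive Eq.~(\ref{eq:Omega}). Set $z_1=1$, so that the slab has half-width $d=2/5$. The rescaling $\psi=z^{1/2}\chi$ leaves $G_Z/G_D$ unchanged. It turns the measure into $dz$ and the field equation into
\begin{equation}
\partial_z^2\psi={\cal V}\psi,\qquad{\cal V}=t^2+{\nu^2-1/4\over z^2}.
\end{equation}
Eq.~(\ref{eq:G}) gives $G_Z-G_D=\sum_{ij}U_i^t(\Delta^{-1})_{ij}U_j^t$, evaluated at the midpoint. By Eq.~(\ref{eq:Delta}), $\Delta$ is at least $t^2$ times the Gram matrix of the $U_i^t$. In the new normalization, therefore,
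\begin{equation}
\label{eq:gram}
G_Z-G_D\le{1\over t^2\min\int dz\,\psi^2},
\end{equation}
where the minimum is over solutions with $\psi(z_m)=1$.

For such a solution let $\omega(x)={1\over2}\left(|\psi(z_m+x)|+|\psi(z_m-x)|\right)$. Then $\int dz\,\psi^2\ge\int_{-d}^ddx\,\omega^2$. Moreover $\omega(0)=1$, $\partial_x\omega(0)=0$, and $\partial_x^2\omega\ge{\cal V}_{\min}\,\omega$, since zeros of $\psi$ only add positive delta functions to $\partial_x^2\omega$. It follows that $\omega\ge\cosh(\sqrt{{\cal V}_{\min}}\,x)$ for as long as the right side stays positive.

Suppose $\nu\ge1/2$, and let $q^2=t^2+\nu^2-1/4$. On the slab $q^2\le{\cal V}\le25q^2$. The lower limit gives $\int dz\,\psi^2\ge\sinh(qd)\cosh(qd)/q$. The upper limit gives $1/G_D\le10q\coth(5qd)\le10q\coth(qd)$. Hence
\begin{equation}
\label{eq:ratio}
\ln{G_Z\over G_D}\le{G_Z-G_D\over G_D}\le{10\,q^2\over t^2\sinh^2qd}.
\end{equation}

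If instead $\nu<1/2$, then $t^2-25/4\le{\cal V}\le t^2$, so $1/G_D\le2t\coth(td)$. For $|x|\le d$, comparing the infinite products for $\cosh$ and $\cos$ factor by factor gives
\begin{equation}
\cosh\left(\sqrt{t^2-25/4}\;x\right)\ge\cos(5x/2)\cosh(tx)\ge\cos(1)\cosh(tx).
\end{equation}
Since $2/\cos^2(1)<10$, Eq.~(\ref{eq:ratio}) holds in this case with $q=t$.

In both cases $t\,dt=q\,dq$, and so
\begin{equation}
\int_0^\infty dt\,t^3\ln{G_Z\over G_D}\le10\int_0^\infty{q^3\,dq\over\sinh^2qd}={15\,\zeta(3)\over d^4}.
\end{equation}
With $d=2/5$ this is Eq.~(\ref{eq:Omega}). The estimate is valid for any $d\le2/5$, which covers the thinner slabs used in Sec.~\ref{sec:two}.

\end{document}
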